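\documentclass[aps,prx,reprint]{revtex4-1}

\usepackage{mathtools,amsthm,amssymb,braket}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Accuracy of the effective Hamiltonian for the geometric evolution of dark subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The adiabatic evolution of a dark subspace is generated by an effective Hamiltonian that contains only the bright states and their velocities. We show that these data, together with the bright energies, also control its error at finite run time $T$. Integrated over all $T$, the squared gate error and the leakage obey an inequality with the best possible constant, which involves neither second derivatives nor the dimension of the dark subspace. We then determine the worst-case measure of the set of run times at which the description fails. For $k$ bright states with gap $\Delta$ that rotate at a rate of at most $L/T$, it is of order $kL^2/\Delta$ for the whole gate. For a fixed input state it is of order $\min\{\sqrt{k},L\}L^2/\Delta$, up to a factor $\log^2L$ that is absent for bounded $k$ and for $k\geq L^2$.
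\end{abstract}

\maketitle

\textit{Introduction.}---A quantum processor needs gates whose action can be predicted from the control fields with a known accuracy. Geometric phases \cite{Berry,WZ} provide gates that depend only on the path followed by the controls \cite{ZR}. Their usual setting is the dark subspace of a driven multilevel system \cite{DCZ}, as realized with trapped ions \cite{Toyoda}. Shkolnikov and Burkard \cite{SB} showed that the evolution of this subspace can be computed from an effective Hamiltonian built from the bright states alone. On dark states it acts as Kato's generator of parallel transport \cite{Kato}. Their result concerns the adiabatic limit and comes without an error estimate.

Quantitative adiabatic theorems need more information than the effective Hamiltonian does. The standard bound \cite{JRS} contains the second derivative of the Hamiltonian. Its improvements assume two or more derivatives \cite{EH,Cunningham} or involve the total curvature of the path \cite{HPC,HC}. Some such assumption is unavoidable at a prescribed run time, because a small resonant oscillation of the controls can destroy adiabaticity \cite{MS,Amin}. The randomization method \cite{BKS} needs only the length $L$ of the path and the gap $\Delta$, and costs a time of order $L^2/\Delta$ up to logarithms. However, it replaces the sweep by many evolutions with independent random durations (see also \cite{CR}).

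In this paper we keep the ordinary sweep and ask how large the set of bad run times can be. We first prove a sharp inequality for the error of the full non-Abelian gate, integrated over the run time. We then find how the set of bad run times grows with the number of bright states. Because the dark level lies in the middle of the spectrum, the scale $L^2/\Delta$ turns out to be insufficient even for a single input state. With many bright states the correct scale is $L^3/\Delta$.

The closest earlier work known to us is that of Denisov \cite{Denisov} on evolution equations in which a generic parameter multiplies a fixed diagonal matrix. He used analyticity in the parameter to obtain mean-square estimates for the extreme level, and minors of the propagator to reach the interior levels. We use both ideas, which are related to the trace formulas of scattering theory \cite{ZS,ABOT}. What we add is the control of the holonomy of a degenerate interior level with a sharp constant, for arbitrary time-dependent bright energies, and the scaling laws in $k$ and $L$ with their lower bounds.

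\textit{System description.}---We begin with the generalized Lambda system, in which any number of ground levels are driven resonantly to one excited level $\ket{e}$. With $\hbar=1$, its rotating-frame Hamiltonian is
\begin{equation}
H(s)=\Omega(s)\big(\ket{B(s)}\bra{e}+\ket{e}\bra{B(s)}\big).
\label{Lambda}
\end{equation}
Here $s=t/T\in[0,1]$, and dots will denote derivatives with respect to $s$. The normalized bright state $\ket{B}\perp\ket{e}$ is only assumed to be Lipschitz continuous, so its path may have corners and arbitrarily fine oscillations. The Rabi frequency $\Omega$ is measurable and lies between two positive constants.

Let $P_0(s)$ project on the dark subspace, the kernel of $H(s)$. Let $U_T$ be the solution of $i\dot U=THU$, $U(0)=1$, evaluated at $s=1$. According to Ref.~\cite{SB}, dark states evolve for $T\to\infty$ under
\begin{equation}
H_{\rm eff}=i\big(\ket{\dot B}\bra{B}-\ket{B}\bra{\dot B}\big).
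\label{Heff}
\end{equation}
We write $W(s)$ for this geometric evolution and $W=W(1)$. The gate error and the leakage amplitude are
\begin{equation}
\begin{split}
\cE(T)&=\|(U_T-W)P_0(0)\|_2,\\
\cQ(T)&=\|(1-P_0(1))\,U_TP_0(0)\|_2,
\end{split}
\label{errors}
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Norms without a subscript are vector or operator norms. We have $\cQ\leq\cE$, since $\cE$ also counts every error inside the dark subspace, phases included.

\textit{Error of the effective Hamiltonian.}---To the path of the bright state we assign the action
\begin{equation}
\cA=\int_0^1\frac{\|P_0\dot B\|^2+\frac14|\braket{B|\dot B}|^2}{\Omega}\,ds,
\label{actionLambda}
\end{equation}
which has the dimension of time. No dark basis is needed to compute it, because $\|P_0\dot B\|^2=\|\dot B\|^2-|\braket{B|\dot B}|^2$. In Appendix~\ref{appA} we prove that
\begin{equation}
\int_0^\infty\big[\cE(T)^2+\cQ(T)^2\big]\,dT\leq2\pi\cA,
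\label{sumLambda}
\end{equation}
and that $2\pi$ cannot be replaced by a smaller number.

This inequality is not perturbative and includes all speeds, from sudden to adiabatic. It implies that the run times with $\cE\geq\varepsilon$ fill a set of measure at most $2\pi\cA/\varepsilon^2$. Oscillations of the controls can create resonances at arbitrarily large $T$, but their total width is limited by first derivatives alone.

\textit{Generalizations.}---We now allow $k$ orthonormal bright states in a Hilbert space of any finite dimension,
\begin{equation}
H(s)=\sum_{i=1}^kE_i(s)\ket{B_i(s)}\bra{B_i(s)},\qquad|E_i|\geq\Delta>0.
\label{general}
\end{equation}
This is the general Hamiltonian of Ref.~\cite{SB} in diagonal form. Its effective Hamiltonian is the sum of the terms (\ref{Heff}) over the bright states. An important case is a Morris--Shore system \cite{MorrisShore}, where ground levels are coupled only to excited levels and, on resonance, the energies come in pairs $\pm E$.

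Let $P_+$, $P_0$ and $P_-$ project on positive, zero and negative energies. We assume that $H$ is bounded and measurable and that these three projectors are Lipschitz continuous. Their motion is generated by
\begin{equation}
K=\sum_{a=+,0,-}\dot P_aP_a.
\end{equation}
This operator is anti-Hermitian, has rank at most $2k$, and satisfies $P_aKP_a=0$ and $\dot P_a=[K,P_a]$. On dark states $K=\dot P_0=-iH_{\rm eff}$, so we may define $W$ by $\dot W=KW$, $W(0)=1$. The action becomes
\begin{equation}
\cA=\int_0^1\!\Big[\sum_i\frac{\|P_0KB_i\|^2}{|E_i|}
+\!\!\sum_{E_i>0>E_j}\!\!\frac{2|\braket{B_i|KB_j}|^2}{E_i-E_j}\Big]ds.
\label{action}
\end{equation}
If the eigenvectors are differentiable, $KB_i$ can be replaced here by $\dot B_i$.

\begin{theorem}\label{thm1}
For every Hamiltonian (\ref{general}),
\begin{equation}
\int_{-\infty}^\infty\big[\cE(T)^2+\cQ(T)^2\big]\,dT\leq4\pi\cA.
\label{sum}
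\end{equation}
The constant $4\pi$ is the smallest possible.
\end{theorem}

Negative $T$ corresponds to reversing the sign of $H$. The proof, in Appendix~\ref{appA}, fills the negative levels with fermions and shares one further fermion between each dark state and a reference copy of it. The return amplitude of this state is analytic in $T$ and detects both leakage and errors of the holonomy.

To compare systems of different size, suppose that $\|K(s)\|\leq L$ almost everywhere. For a path traversed at constant speed, one can take $L$ to be its length in the operator norm. Then
\begin{equation}
\cA\leq\frac{1}{2\Delta}\int_0^1\|K\|_2^2\,ds\leq\frac{kL^2}{\Delta}.
\label{Abound}
\end{equation}
The gate can therefore fail by $\varepsilon$ only on a set of measure at most $4\pi kL^2/(\Delta\varepsilon^2)$. For one normalized dark input state $\psi$, with error $\cE_\psi(T)=\|(U_T-W)\psi\|$, the dependence on $k$ is weaker.

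\begin{theorem}\label{thm2}
Let $L\geq1$, $0<\varepsilon\leq1$ and $p=\lceil\log_2(128L^5/\varepsilon^2)\rceil$. If $\|K\|\leq L$, the set of real $T$ with $\cE_\psi(T)\geq\varepsilon$ has measure at most
\begin{equation}
\frac{\pi L^2}{\Delta\varepsilon^2}\,\min\big\{4k,\ 384\,p^2\sqrt{k},\ 16L\big\}.
\label{upper}
\end{equation}
\end{theorem}

The derivation is given in Appendix~\ref{appB}. Apart from the logarithm, the time scale in Eq.~(\ref{upper}) is
\begin{equation}
\tau_*=\frac{L^2}{\Delta}\min\{\sqrt{k},L\}.
\label{taustar}
\end{equation}
In Appendix~\ref{appC} we show that this scale is reached, and by leakage alone.

\begin{theorem}\label{thm3}
There are absolute constants $c,C>0$ with the following property. For all $k\geq2$, $L\geq8$, $\Delta>0$ and $T_0\geq0$ there is a Morris--Shore system with one dark state, at most $k$ bright states of energies $\pm\Delta$, and $\|K\|\leq L$, such that $\cQ(T)\geq c$ on a subset of $[T_0,T_0+C\tau_*]$ of measure at least $c\tau_*$. For $k=2$ it is a three-level Lambda system.
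\end{theorem}

Fix $\varepsilon\leq c$. By Theorems~\ref{thm2} and \ref{thm3}, the worst-case measure of bad run times for one input is of exact order $L^2/\Delta$ for bounded $k$ and of exact order $L^3/\Delta$ for $k\geq L^2$. In between it is $\sqrt{k}L^2/\Delta$, up to a factor $O(\log^2L)$. For the whole gate the order $kL^2/\Delta$ is exact for all $k\geq2$. To see this, take the direct sum of $\lfloor k/2\rfloor$ Lambda systems from Theorem~\ref{thm3} with disjoint windows.

The mechanism behind Eq.~(\ref{taustar}) is a spin echo. Amplitudes that leak at different times normally carry $T$-dependent relative phases, and add up only in narrow resonances. The motion of the bright states can also exchange the energies $+\Delta$ and $-\Delta$. This refocuses the phases and widens the resonances. Energies of both signs are essential: for $H\geq0$, Lemma~\ref{lem1}(a) below gives $\int\cE_\psi^2\,dT\leq2\pi L^2/\Delta$ for every $k$.

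\textit{Accuracy of quantum gates.}---We return to the Lambda system and take $\Omega$ constant. By the Cauchy--Schwarz inequality, the smallest action among the parametrizations of a given loop is $\ell^2/\Omega$, where
\begin{equation}
\ell=\int_0^1\Big(\|P_0\dot B\|^2+\tfrac14|\braket{B|\dot B}|^2\Big)^{1/2}ds.
\end{equation}
It is attained when this integrand is constant. If $T$ is then drawn uniformly from any window of positive times of width $\tau$, Eq.~(\ref{sumLambda}) gives
\begin{equation}
\overline{\cE^2}\leq\frac{2\pi\ell^2}{\Omega\tau},\qquad
\overline{\cQ^2}\leq\frac{\pi\ell^2}{\Omega\tau}.
\label{gate}
\end{equation}
The target gate is the same for every $T$, so the random choice needs no correction afterwards. The infidelity of an output state is at most $\cE_\psi^2$. Its average over the pure inputs in a $d$-dimensional dark subspace is therefore at most $\cE^2/d$.

As an example, take the three-stage loop of Ref.~\cite{SB}, which gives a chosen logical state the phase $-\Phi$. Its first and third stages each contribute $\pi/2$ to $\ell$, and the phase ramp contributes $|\Phi|/2$. Equation~(\ref{gate}) thus holds with $\ell=\pi+|\Phi|/2$ for any number of levels.

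The averaging can also be supplied by the experiment, since $U_T$ depends only on the product $\Omega T$. If $T$ is fixed and $\Omega$ is spread uniformly over an interval of width $\delta\Omega$, then
\begin{equation}
\overline{\cE^2}\leq\frac{2\pi}{\delta\Omega}\int_0^T\Big\|\frac{dB}{dt}\Big\|^2dt.
\end{equation}
This applies to each realization of a noisy bright state, with $W$ computed from the noisy path. Jitter of any bandwidth enters the bound only through the mean-square velocity.

\textit{Discussion.}---The validity of the effective Hamiltonian can thus be certified from the bright states, their energies and their first derivatives. The certificate excludes a set of run times of known finite measure. By Theorem~\ref{thm3} such a set cannot be avoided and can lie at arbitrarily large $T$. The same theorem shows that, for an interior level, one random run time cannot in general match the cost $L^2/\Delta$ of the randomization method \cite{BKS}.

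Our bounds are uniform over all paths of a given speed. For one fixed smooth path and $T\to\infty$, the usual estimate $\cE=O(1/T)$ \cite{JRS} is stronger. We have not removed the factor $\log^2L$ at intermediate $k$, and we do not claim that the dependence on $\varepsilon$ or the constants in Theorems~\ref{thm2} and \ref{thm3} are optimal. Spontaneous emission and other non-unitary processes are not included.

\clearpage
\onecolumngrid
\appendix

\section{Integrated error of the effective Hamiltonian}
\label{appA}

Here we prove Theorem~\ref{thm1} and Eq.~(\ref{sumLambda}). We start with a lemma for nonnegative generators, which adapts the analyticity argument of Refs.~\cite{ZS,Denisov} to a time-dependent coefficient.

\begin{lemma}\label{lem1}
Let $h(s)\geq0$ be a bounded measurable family of Hermitian matrices on $[0,1]$, and let $u_z(s,s')$ be the propagator of $i\partial_su=zh(s)u$. Let $w$ be a vector function with $I=\int_0^1\|w\|^2ds<\infty$.

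(a) The vector $F(T)=\int_0^1u_T(1,s)h^{1/2}(s)w(s)\,ds$ satisfies $\int_{\mathbb R}\|F\|^2dT\leq2\pi I$.

(b) If $\chi(s)$ is a Lipschitz unit vector with $h\chi=0$ and $\dot\chi=h^{1/2}w$, then $g(T)=\braket{\chi(1)|u_T(1,0)|\chi(0)}$ satisfies $-\int_{\mathbb R}\ln|g|^2\,dT\leq2\pi I$.
\end{lemma}

\begin{proof}
Let $\varphi$ solve $\dot\varphi=-izh\varphi+h^{1/2}w$ with $\varphi(0)=0$, so that $\varphi(1)=F(z)$. The function $m(z)=\int_0^1\braket{w|h^{1/2}\varphi}ds$ is entire. For $z=T-iy$ with $y\geq0$, integration of $d\|\varphi\|^2/ds$ gives
\begin{equation}
2\,{\rm Re}\,m(z)=\|F(z)\|^2+2y\int_0^1\|h^{1/2}\varphi\|^2ds.
\end{equation}
Thus ${\rm Re}\,m\geq0$. For $y>0$ the Cauchy--Schwarz inequality gives $|m|^2\leq I\int\|h^{1/2}\varphi\|^2ds\leq I|m|/y$, so $|m|\leq I/y$. A nonnegative harmonic function in a half-plane that is continuous up to the boundary dominates the Poisson integral of its boundary values \cite{Garnett}. Hence
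\begin{equation}
\int_{\mathbb R}\frac{y^2}{T^2+y^2}\|F(T)\|^2dT\leq2\pi y\,{\rm Re}\,m(-iy)\leq2\pi I,
\end{equation}
and (a) follows by monotone convergence as $y\to\infty$.

In case (b), $\varphi(s)=\chi(s)-u_z(s,0)\chi(0)$. Since $h^{1/2}\chi=0$, we have $d\braket{\chi|\varphi}/ds=\braket{w|h^{1/2}\varphi}$, and so $g=1-m$. In the lower half-plane $u_z(1,0)$ is a contraction and $|g|\leq1$. The logarithm of the modulus of a bounded analytic function is at most the Poisson integral of its boundary values \cite{Garnett}. For $y>I$ this gives
\begin{equation}
-\int_{\mathbb R}\frac{y^2}{T^2+y^2}\ln|g(T)|^2dT\leq-2\pi y\ln|g(-iy)|\leq-2\pi y\ln(1-I/y).
\end{equation}
The limit $y\to\infty$ proves (b).
\end{proof}

The Hamiltonian (\ref{general}) need not be nonnegative, so we apply the lemma to an auxiliary system of fermions. Let $\psi_\alpha$ be an orthonormal basis of the initial dark subspace. We add to the Hilbert space orthonormal reference levels $\psi'_\alpha$, on which $H$ and $K$ vanish. This is the doubling used to purify quasi-free states \cite{PS}. Put
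\begin{equation}
f_\alpha^\pm(s)=\frac{W(s)\psi_\alpha\pm\psi'_\alpha}{\sqrt2}.
\end{equation}
Let $\chi(s)$ be the Slater determinant of all $f_\alpha^+(s)$ and all $W(s)B_j(0)$ with $E_j(0)<0$. The latter span the negative subspace at time $s$. The empty orbitals are the $f_\alpha^-(s)$ and those of the positive subspace. Let $h(s)$ be the second quantization of $H(s)$ minus the number $\sum_{E_j<0}E_j$. Then $h\geq0$ and $h\chi=0$.

The derivative $\dot\chi$ is obtained by applying the second quantization of $K$ to $\chi$. Because $P_aKP_a=0$, it has no component along $\chi$ and contains no transition $f_\alpha^+\to f_\beta^-$. In the instantaneous eigenbasis, with $E_i>0>E_j$, it is a combination of the following orthonormal particle--hole states:
\begin{equation}
\begin{array}{c|c|c}
\text{transition}&\text{squared amplitude}&\text{eigenvalue of }h\\\hline
B_j\to B_i&|\braket{B_i|KB_j}|^2&E_i-E_j\\
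f_\alpha^+\to B_i&\frac12|\braket{B_i|KW(s)\psi_\alpha}|^2&E_i\\
B_j\to f_\alpha^-&\frac12|\braket{W(s)\psi_\alpha|KB_j}|^2&|E_j|
\end{array}
\end{equation}
All these energies are positive. Comparing with Eq.~(\ref{action}), we find $\dot\chi=h^{1/2}w$ with $\int\|w\|^2ds=\cA/2$. Lemma~\ref{lem1}(b) gives
\begin{equation}
-\int_{\mathbb R}\ln|g(T)|^2dT\leq\pi\cA.
\label{logsum}
\end{equation}

It remains to relate $g$ to the errors. For real $T$ we have $|g|=|\det M|$, where $M$ is the matrix of $U_T\oplus1$ between the occupied orbitals at $s=0$ and at $s=1$. Since $-\ln x\geq1-x$, we get $-\ln|g|^2\geq{\rm Tr}(1-M^\dagger M)$. By unitarity this trace is the total transition probability from occupied to empty orbitals. With $S=W^\dagger U_T$ and $S_{ab}=P_a(0)SP_b(0)$, we obtain
\begin{equation}
-\ln|g|^2\geq\|S_{+-}\|_2^2+\tfrac12\|S_{+0}\|_2^2+\tfrac12\|S_{0-}\|_2^2+\tfrac14\|S_{00}-P_0(0)\|_2^2.
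\label{blocks}
\end{equation}
The last term comes from the transitions $f_\alpha^+\to f_\beta^-$ and measures the error of the holonomy. The negative block row and block column of the unitary $S$ have equal Hilbert--Schmidt norms, so $\|S_{-0}\|_2^2\leq\|S_{0-}\|_2^2+\|S_{+-}\|_2^2$. Moreover, $\cQ^2=\|S_{+0}\|_2^2+\|S_{-0}\|_2^2$ and $\cE^2=\cQ^2+\|S_{00}-P_0(0)\|_2^2$. The right side of Eq.~(\ref{blocks}) is therefore at least $(\cE^2+\cQ^2)/4$. Together with Eq.~(\ref{logsum}), this proves Eq.~(\ref{sum}).

For the Lambda system the bright eigenvectors are $(\ket{B}\pm\ket{e})/\sqrt2$ with energies $\pm\Omega$, and Eq.~(\ref{action}) reduces to Eq.~(\ref{actionLambda}). The reflection $1-2\ket{e}\bra{e}$ reverses the sign of $H$ and fixes every dark state. Hence $\cE$ and $\cQ$ are even in $T$, and Eq.~(\ref{sumLambda}) follows.

To see that the constants are optimal, take two ground levels, constant $\Omega$, and $\ket{B}=\cos(\theta s)\ket{1}+\sin(\theta s)\ket{2}$, so that $\cA=\theta^2/\Omega$. With $\lambda=\Omega T$, the dark, bright and excited amplitudes obey $\dot c_0=-\theta c_B$, $\dot c_B=\theta c_0-i\lambda c_e$ and $\dot c_e=-i\lambda c_B$. For a dark initial state,
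\begin{equation}
c_0(1)=1-\theta^2\,\frac{1-\cos\sqrt{\lambda^2+\theta^2}}{\lambda^2+\theta^2},\qquad
\cE^2=2[1-c_0(1)],\qquad\cQ^2=1-c_0(1)^2.
\end{equation}
As $\theta\to0$, the ratio $(\cE^2+\cQ^2)/\theta^2$ tends to $4(1-\cos\lambda)/\lambda^2$, whose integral over $\lambda$ is $4\pi$. By Fatou's lemma no smaller constant is possible in Eq.~(\ref{sum}) or in Eq.~(\ref{sumLambda}).

\section{Error of a single state in a system with many bright states}
\label{appB}

Here we prove Theorem~\ref{thm2}. The first entry in Eq.~(\ref{upper}) follows from $\cE_\psi\leq\cE$, Eqs.~(\ref{sum}) and (\ref{Abound}), and Chebyshev's inequality.

For the other two we use an interaction picture. The matrix $\tilde H(s)=W(s)^\dagger H(s)W(s)$ is block diagonal with respect to the fixed projectors $P_a(0)$, with blocks $\tilde H_+\geq\Delta$, $\tilde H_0=0$ and $\tilde H_-\leq-\Delta$. The matrix $\kappa(s)=W(s)^\dagger K(s)W(s)$ has vanishing diagonal blocks. Let $V(s)$ be the propagator of $T\tilde H$. Then $Y(s)=V(s)^\dagger W(s)^\dagger U(s)$ solves
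\begin{equation}
\dot Y=AY,\qquad A=-V^\dagger\kappa V,\qquad\|A\|\leq L.
\end{equation}
For an interval $J=[s_1,s_2]$, let $Y_J=Y(s_2)Y(s_1)^\dagger$, $D_J=Y_J-1$ and $\Lambda_J=\int_JA\,ds$. Since $V\psi=\psi$, we have $\cE_\psi=\|D_{[0,1]}\psi\|$. For any partition of $[0,1]$ into intervals, unitarity and the triangle inequality give
\begin{equation}
\cE_\psi\leq\sum_J\|D_J\psi\|.
\label{subadd}
\end{equation}
Integrating $D_J=\int_JY_{[s,s_2]}A(s)\,ds$ by parts, we also find
\begin{equation}
D_J=\Lambda_J+\int_JY_{[s,s_2]}A(s)\Lambda_{[s_1,s]}\,ds.
\label{parts}
\end{equation}

The first-order terms obey
\begin{equation}
\int_{\mathbb R}\|\Lambda_J\psi\|^2dT\leq\frac{2\pi L^2|J|}{\Delta},\qquad
\int_{\mathbb R}\|\Lambda_J\|_2^2\,dT\leq\frac{4\pi kL^2|J|}{\Delta}.
\label{first}
\end{equation}
Indeed, up to unitary factors, the block $(a,b)$ of $\Lambda_J$ has the form of $F(T)$ in Lemma~\ref{lem1}(a). The source is $\kappa_{ab}$ restricted to $J$, and the generator is $X\mapsto\tilde H_aX-X\tilde H_b$. This generator is Hermitian for the Hilbert--Schmidt product. For $a\neq b$ it is either at least $\Delta$ or at most $-\Delta$, and in the second case we replace $T$ by $-T$. Summing over the blocks and using $\|\kappa\|_2^2\leq2kL^2$ gives the second inequality. The first follows in the same way, with the generators $\tilde H_\pm$ and the sources $P_\pm(0)\kappa\psi$.

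Equations~(\ref{parts}) and (\ref{first}) and Minkowski's inequality show that
\begin{equation}
\Big(\int_{\mathbb R}\|D_J\psi\|^2dT\Big)^{1/2}\leq(1+L|J|)\Big(\frac{2\pi L^2|J|}{\Delta}\Big)^{1/2}.
\end{equation}
We use Eq.~(\ref{subadd}) with $\lceil L\rceil\leq2L$ equal intervals and obtain
\begin{equation}
\int_{\mathbb R}\cE_\psi^2\,dT\leq\frac{16\pi L^3}{\Delta}.
\end{equation}
This proves the third entry in Eq.~(\ref{upper}). It also implies the second when $\sqrt k>L$, so we now assume $\sqrt k\leq L$.

For the second entry we let the partition depend on $T$, using a dyadic decomposition in the spirit of Ref.~\cite{CK}. Consider the dyadic subintervals of $[0,1]$ with the $p$ lengths $1,\frac12,\dots,2^{1-p}$, and call the shortest ones leaves. All intervals below belong to this family. For a leaf, Eq.~(\ref{parts}) gives $\|D_J-\Lambda_J\|\leq L^2|J|^2/2=\rho|J|$, where $\rho=2^{-p}L^2$. Any other interval has an earlier half $J^-$ and a later half $J^+$, and $D_J=D_{J^-}+D_{J^+}+D_{J^+}D_{J^-}$. Iteration yields
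\begin{equation}
\Big\|D_J-\Lambda_J-\sum_{I\subseteq J,\ I\text{ not a leaf}}D_{I^+}D_{I^-}\Big\|\leq\rho|J|.
\label{tree}
\end{equation}

Fix $T$ and define four families of numbers,
\begin{equation}
d_J=\|D_J\|,\qquad a_J=\|\Lambda_J\|+\rho|J|,\qquad e_J=\|D_J\psi\|,\qquad f_J=\|\Lambda_J\psi\|+\rho|J|.
\end{equation}
For a family $x$, write $[x]_J=(\sum_{I\subseteq J}x_I^2)^{1/2}$, and let $[x]'_J$ be the same expression without the term $I=J$. For both pairs $(x,y)=(d,a)$ and $(x,y)=(e,f)$, Eq.~(\ref{tree}) and the Cauchy--Schwarz inequality give $x_J\leq y_J+[d]'_J[x]'_J$. We take the $\ell^2$ norm of this inequality over the subintervals of $J$. Each interval lies in at most $p$ members of the family, so
\begin{equation}
[x]_J\leq[y]_J+\sqrt p\,[d]'_J\,[x]_J.
\label{boot}
\end{equation}

Call $J$ good if $[a]_J^2\leq1/(16p)$. We claim that every good interval satisfies
\begin{equation}
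[d]_J\leq2[a]_J,\qquad[e]_J\leq2[f]_J.
\label{good}
\end{equation}
These inequalities hold for all leaves, good or not. If a longer interval is good, so are its halves. By induction $[d]'_J\leq2[a]'_J\leq1/(2\sqrt p)$, and Eq.~(\ref{boot}) proves the claim.

Put $\alpha=[a]_{[0,1]}^2$ and $\beta=[f]_{[0,1]}^2$. Starting from $[0,1]$, bisect every interval that is neither good nor a leaf. For each length, at most $16p\alpha$ intervals are not good. The resulting partition therefore has at most $1+16p^2\alpha$ members. Equations~(\ref{subadd}) and (\ref{good}) and the Cauchy--Schwarz inequality give
\begin{equation}
\cE_\psi^2\leq4(1+16p^2\alpha)\beta.
\label{product}
\end{equation}

Finally, set $\sigma=\varepsilon^2/(64p\sqrt k)$. By Eq.~(\ref{first}) and Markov's inequality, the bounds
\begin{equation}
\sum_J\|\Lambda_J\|^2\leq k\sigma,\qquad\sum_J\|\Lambda_J\psi\|^2\leq\sigma
\end{equation}
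both hold outside a set of run times of measure at most $6\pi pL^2/(\Delta\sigma)=384\pi p^2\sqrt kL^2/(\Delta\varepsilon^2)$. Our choice of $p$ ensures $4^p/p\geq2^p\geq128L^4\sqrt k/\varepsilon^2$, which means $\rho^2\leq\sigma/2$. Since $\sum_J|J|^2\leq2$, we have $\alpha\leq4k\sigma$ and $\beta\leq4\sigma$ outside that set. There Eq.~(\ref{product}) gives
\begin{equation}
\cE_\psi^2\leq16\sigma+1024\,p^2k\sigma^2\leq\frac{\varepsilon^2}{4}+\frac{\varepsilon^4}{4}<\varepsilon^2,
\end{equation}
which completes the proof.

\section{Morris--Shore systems that reach the bounds}
\label{appC}

Here we prove Theorem~\ref{thm3}. The symbol $C$ and the constants in $O(\cdot)$ are absolute and may change from line to line.

We first need a train of spin flips whose errors do not accumulate, even at intermediate times. We take the universal five-pulse sequence of Genov \textit{et al.} \cite{Genov}, shifted by a common phase,
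\begin{equation}
(\vartheta_0,\dots,\vartheta_4)=\frac{\pi}{6}(8,1,10,1,8),
\end{equation}
and iterate it as in Ref.~\cite{Tycko}. Let $N$ be a power of five. For $0\leq\nu<N$, put $\theta_\nu=\sum_r\vartheta_{\nu_r}$, where the $\nu_r$ are the $\log_5N$ base-five digits of $\nu$. For $M\in SU(2)$ define
\begin{equation}
M^\theta=e^{i\theta\sigma_z/2}Me^{-i\theta\sigma_z/2},\qquad
\Pi_\nu(M)=M^{\theta_{\nu-1}}\cdots M^{\theta_0},\qquad\Pi_0(M)=1.
\end{equation}
The ideal flip is $M_*=-i\sigma_x$.

\begin{lemma}\label{lem2}
For all $N$, all $\nu<N$ and all $M\in SU(2)$, we have $\|\Pi_\nu(M)-\Pi_\nu(M_*)\|\leq C\|M-M_*\|$.
\end{lemma}

\begin{proof}
It suffices to treat $M$ in a fixed small neighborhood of $M_*$. Write $M=\left(\begin{smallmatrix}a&b\\-\bar b&\bar a\end{smallmatrix}\right)$ and $\mathcal F(M)=M^{\vartheta_4}\cdots M^{\vartheta_0}$. If $a=0$, multiplication gives $\mathcal F(M)=M^{\vartheta_4-\vartheta_3+\vartheta_2-\vartheta_1+\vartheta_0}=M^{4\pi}=M$. In general, the part of $\mathcal F(M)$ that is linear in $a$ and $\bar a$ is diagonal. Its two entries are
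\begin{equation}
|b|^4\big[a\,(e^{2\pi i/3}+1+e^{-2\pi i/3})+\bar a\,(-i+i)\big]=0
\end{equation}
and the complex conjugate. Thus $\mathcal F(M)$ lies within $C|a|^2$ of the matrix obtained from $M$ by setting $a=0$ and normalizing $b$.

The iterates $M_r=\mathcal F^r(M)$ therefore have upper left entries with $|a_{r+1}|\leq C|a_r|^2\leq|a_r|/2$, and $\|M_{r+1}-M_r\|\leq C|a_r|$. They converge to a fixed point $M_\infty=M_*^\phi$, with
\begin{equation}
\|M_r-M_\infty\|\leq C2^{-r}\|M-M_*\|,\qquad|\phi|\leq C\|M-M_*\|.
\end{equation}
The digits of $\nu$ split the product $\Pi_\nu(M)$ into runs of $5^r$ factors that begin at multiples of $5^r$, with at most four runs for each $r$. Each run equals $M_r^\theta$, where $\theta$ is fixed by the higher digits. The same run in $\Pi_\nu(M_\infty)$ equals $M_\infty^\theta$. Hence $\|\Pi_\nu(M)-\Pi_\nu(M_\infty)\|\leq4\sum_r\|M_r-M_\infty\|$. Since $\Pi_\nu(M_\infty)=\Pi_\nu(M_*)^\phi$, the lemma follows.
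\end{proof}

\textit{The system.}---Let $N$ be the largest power of five not exceeding $\min\{\sqrt{k/2},L/8\}$, and put $q=N^2$. Then $N\geq\min\{\sqrt k,L\}/40$. We use ground levels $\ket{0},\ket{g_1},\dots,\ket{g_q}$ and excited levels $\ket{e_1},\dots,\ket{e_q}$. With $x=Ls$, let
\begin{equation}
H=\Delta\,R(x)ZR(x)^\dagger,\qquad Z=\sum_{j=1}^q\big(\ket{g_j}\bra{e_j}+{\rm h.c.}\big),\qquad
\frac{dR}{dx}=iRG,\qquad R(0)=1.
\end{equation}
The Hermitian, piecewise continuous matrix $G(x)$ will act only on the ground levels. Thus $H$ is a Morris--Shore Hamiltonian with $2q\leq k$ bright states and the dark state $R\ket0$. In the frame moving with $R$ the state obeys
\begin{equation}
i\frac{d\varphi}{dx}=(\lambda Z+G)\varphi,\qquad\lambda=\frac{T\Delta}{L}.
\label{moving}
\end{equation}
Its leakage amplitude is $\|Q\varphi\|$, where $Q=1-\ket0\bra0$. We call the pair $\ket{\pm}_j=(\ket{g_j}\pm\ket{e_j})/\sqrt2$ channel $j$. In this basis $Z=\sum_j\sigma_z^{(j)}$ and $\ket{g_j}\bra{g_j}=(1^{(j)}+\sigma_x^{(j)})/2$.

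\textit{One block of pulses.}---Let $\gamma>0$ be a small constant, to be fixed below, and let $\eta=\gamma/N$. Choose carrier frequencies $\omega_1,\dots,\omega_q$ with unit spacing, all at least $N/\gamma^2$. The spinor $v_\nu=\Pi_\nu(M_*)\ket+$ has the form $\zeta_\nu\ket{\pm}$ with $|\zeta_\nu|=1$ and sign $(-1)^\nu$. A block consists of $N$ cells, $\nu=0,\dots,N-1$. Each cell has a weak leakage pulse followed by a flip,
\begin{equation}
\begin{aligned}
G&=\sqrt2\,\eta\sum_j\big(\zeta_\nu e^{-i(-1)^\nu\omega_jx}\ket{g_j}\bra0+{\rm h.c.}\big)&&\text{for a duration }1,\\
G&=\sum_j\cos(2\omega_jx-\theta_\nu)\ket{g_j}\bra{g_j}&&\text{for a duration }2\pi.
\end{aligned}
\label{pulses}
\end{equation}
Here $x$ is counted from the start of the block, which lasts less than $8N$. The operator $K$ is unitarily equivalent to $iL$ times the part of $G$ that connects different eigenspaces of $Z$. This part has norm $\sqrt2\gamma$ in the first pulse and at most $1/2$ in the second. Hence $\|K\|\leq L$ for small $\gamma$.

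Let $\lambda\geq0$ and $\delta_j=\lambda-\omega_j$. In the interaction picture with respect to $\lambda Z$, the pulses contain slow terms with frequencies $\delta_j$ and $2\delta_j$. They also contain fast terms with frequencies $\omega_j+\lambda$, $2\omega_j$ and $2(\omega_j+\lambda)$. The integral of the fast terms over any part of a cell has norm at most $C\gamma^2/N$. For bounded Hermitian generators $G_1$ and $G_2$ on an interval starting at $0$, the two propagators differ in norm by at most \cite{Burgarth}
\begin{equation}
\sup_x\Big\|\int_0^x(G_1-G_2)\,dx'\Big\|\,\Big(1+\int(\|G_1\|+\|G_2\|)\,dx\Big).
\end{equation}
We apply this to each of the $N$ cells. Dropping the fast terms then changes the propagator of the block by $O(\gamma^2)$. Up to a change of frame that fixes $\ket0$, what remains is generated by
\begin{equation}
\sum_j\delta_j\sigma_z^{(j)}+
\begin{cases}
\eta\sum_j\big(\ket{v_\nu}_j\bra0+{\rm h.c.}\big)&\text{in a leakage pulse},\\[2pt]
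\frac14\sum_j\big(e^{i\theta_\nu}\ket{+}_j\bra{-}_j+{\rm h.c.}\big)&\text{in a flip}.
\end{cases}
\end{equation}

For $\eta=0$, cell $\nu$ acts on channel $j$ as $M(\delta_j)^{\theta_\nu}$, where
\begin{equation}
M(\delta)=e^{-2\pi i(\delta\sigma_z+\sigma_x/4)}e^{-i\delta\sigma_z},\qquad\|M(\delta)-M_*\|\leq8|\delta|.
\end{equation}
In the interaction picture with respect to this evolution only the leakage pulses survive. At local time $y\in[0,1]$, the generator of pulse $\nu$ is
\begin{equation}
A_\nu(y)=-i\eta\sum_j\Big(e^{i(-1)^\nu\delta_jy}\,\Pi_\nu(M(\delta_j))^\dagger\ket{v_\nu}_j\bra0+{\rm h.c.}\Big).
\end{equation}
We have $\|A_\nu\|=\eta\sqrt q=\gamma$. Because the $\delta_j$ have unit spacing,
\begin{equation}
\Big\|\int_0^yA_\nu\,dy'\Big\|\leq\eta\Big(\sum_j\min\{1,4/\delta_j^2\}\Big)^{1/2}\leq C\eta.
\end{equation}
By the identity (\ref{parts}), the propagator of the pulse is $1+\Lambda_\nu+O(\gamma\eta)$, where $\Lambda_\nu=\int_0^1A_\nu\,dy$. We multiply the $N$ factors and restore the fast terms. The exact propagator of Eq.~(\ref{moving}) over the block is then
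\begin{equation}
\mathcal V=\mathcal V_0\Big(1+\sum_\nu\Lambda_\nu\Big)+O(\gamma^2),\qquad\Big\|\sum_\nu\Lambda_\nu\Big\|\leq C\gamma,
\label{block}
\end{equation}
where $\mathcal V_0$ is a unitary that fixes $\ket0$. Lemma~\ref{lem2} gives ${}_j\!\bra{+}\Lambda_\nu\ket0=-i\eta\,[1+O(|\delta_j|)]$ for every $\nu$. In a nearly resonant channel the $N$ contributions therefore add in phase.

We can now fix small absolute constants $\gamma$ and $\delta_*<1/2$ for which Eq.~(\ref{block}) has two consequences.
\begin{enumerate}
\item[(i)] If $|\lambda-\omega_j|\leq\delta_*$ for some $j$, then $\|Q\mathcal V\ket0\|\geq\gamma/2$.
\item[(ii)] For every $\lambda\geq0$, a unit vector with $\|Q\varphi\|<\gamma/8$ satisfies $\|Q\mathcal V\varphi\|\leq1/\sqrt2$.
\end{enumerate}
The width $\delta_*$ does not shrink with $N$. This is the effect of the echo.

\textit{Many blocks.}---We apply $m=\lfloor L/(8N)\rfloor\geq L/(16N)$ blocks in succession and set $G=0$ for the remaining time. Block $\mu=1,\dots,m$ uses the carriers
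\begin{equation}
\omega_j=\frac{T_0\Delta}{L}+\frac{N}{\gamma^2}+(\mu-1)q+j.
\end{equation}
Let $\mathcal R$ be the set of $\lambda$ within $\delta_*$ of some carrier. Its measure is $2\delta_*mq\geq\delta_*NL/8$.

We must exclude that the other blocks undo the leakage of the resonant one. For this we use the reflection principle of random walks. Multiply the leakage pulses of block $\mu$ by a sign $\xi_\mu=\pm1$. Reversing this sign conjugates the propagator of the block by $\Xi=1-2\ket0\bra0$, which preserves (i) and (ii). Fix $\lambda\in\mathcal R$. Let $\varphi_\mu$ be the state after $\mu$ blocks, with $\varphi_0=\ket0$, and put $l_\mu=\|Q\varphi_\mu\|$.

For every choice of signs some $l_\mu$ is at least $\gamma/8$. Indeed, if the state enters the resonant block with leakage $l<\gamma/8$, then by (i) it leaves with leakage at least $(\gamma/2)\sqrt{1-l^2}-l\geq\gamma/8$. Let $\mu$ be the first index with $l_\mu\geq\gamma/8$. By (ii), $l_\mu\leq1/\sqrt2$.

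Now reverse $\xi_1,\dots,\xi_\mu$. This replaces $\varphi_{\mu'}$ by $-\Xi\varphi_{\mu'}$ for all $\mu'\leq\mu$, so it leaves $l_1,\dots,l_\mu$ and the index $\mu$ unchanged. The operation therefore divides the sign strings into pairs. The two states of a pair have overlap $1-2l_\mu^2\geq0$ after block $\mu$, and they evolve by the same unitary afterwards. Their final Fubini--Study angle is thus $2\arcsin l_\mu$. By the triangle inequality, one of them ends at an angle of at least $\arcsin l_\mu$ from $\ket0$, and so has leakage amplitude at least $\gamma/8$.

For each $\lambda\in\mathcal R$, at least half of the sign strings thus give $\cQ\geq\gamma/8$. Averaging over $\mathcal R$, we find one string that does so on at least half of $\mathcal R$. Since $T=\lambda L/\Delta$, the corresponding run times have measure at least $\delta_*NL^2/(16\Delta)\geq c\tau_*$. They lie in $[T_0,T_0+C\tau_*]$, because $N/\gamma^2+mq+1\leq CNL$. This proves Theorem~\ref{thm3}.

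\end{document}
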